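\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\toP}{\stackrel{\mathbb{P}}{\to}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\hp}{\widehat{\psi}_n}

\title{An elementary consistency proof for extreme risk regions\\
under multivariate regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Einmahl and de Haan (2011) proposed an estimator of the region of
very small probability $p$ on which a regularly varying density is
lowest, and showed that the misclassified set has probability
$o_{\PP}(p)$. Their proof rests on the uniform consistency of a spectral
density estimator, obtained from empirical process theory. We prove the
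same theorem without uniform consistency. Two elementary facts about the
spectral density estimator suffice: a pointwise bound on its variance,
and the presence of a single extreme observation near every direction.
The argument also works under a weaker condition on the bandwidth.
\end{abstract}

\section{Introduction}\label{sec1}

For the standard bivariate Cauchy distribution, the set of probability
$p$ on which the density is lowest is the exterior of a disc of radius
$(p^{-2}-1)^{1/2}$. Decreasing $p$ changes the scale of this set, but not
its shape. The same is approximately true for a large class of heavy
tailed densities. Such a set can therefore be estimated, through a shape
and a scale, even if it contains no observations.

To describe the class, let $X$ be a random vector in $\mathbb{R}^d$ with
distribution $P$. Let $\Theta$ be the unit sphere for the Euclidean norm
$\|\cdot\|$, and $\lambda$ its surface measure. We assume multivariate
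regular variation of the density [cf.\ de Haan and Resnick (1987)]:

\begin{itemize}
\item[(a)] $P$ has a continuous, positive density $f$ on $\mathbb{R}^d$.
There are positive functions $q$ and $V$, the latter regularly varying at
infinity with index $-\alpha<0$, such that
\begin{equation}\label{rv}
\lim_{t\to\infty}\frac{f(tz)}{t^{-d}V(t)}=q(z)
\end{equation}
for every $z\neq0$, and the convergence is uniform on $\Theta$.
\end{itemize}

\noindent
As a uniform limit, $q$ is continuous on $\Theta$, and regular variation
of $V$ makes it homogeneous of degree $-\alpha-d$. After multiplying $V$
by a constant we have $\int_\Theta q\,d\lambda=\alpha$, so that
\[
q(rw)=\alpha r^{-\alpha-d}\psi(w),\qquad r>0,\ w\in\Theta,
\]
where $\psi$, the spectral density, is a continuous, positive probability
density on $\Theta$. Let $\nu$ be the measure with density $q$. In polar
coordinates,
\begin{equation}\label{polar}
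d\nu=\alpha r^{-\alpha-1}\psi(w)\,dr\,d\lambda(w),
\qquad\text{and hence}\qquad \nu(tA)=t^{-\alpha}\nu(A)
\end{equation}
for $t>0$ and Borel sets $A$.

In this model, Cai, Einmahl and de Haan (2011) estimated the extreme risk
region $\{z: f(z)\le\beta\}$ of probability $p$, and proved that the
probability of the symmetric difference between the estimator and the
region is $o_{\PP}(p)$. The main effort in their proof goes into showing
that a kernel estimator $\hp$ converges uniformly to $\psi$. They
approximate the kernel by step functions, localize an empirical process
to small caps, condition on the number of points in a cap, and apply
Bennett's inequality and the inequality of Alexander (1984) for
Vapnik--Chervonenkis classes.

Our aim is a short proof of their theorem that needs none of these steps.
Integration along rays shows that $\hp$ enters the error only through
powers with exponents close to $d/(\alpha+d)$ and $-\alpha/(\alpha+d)$.
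The negative power is the source of the difficulty: small values of $\hp$
are costly even on a small set of directions, so $L_1$-consistency of
$\hp$ is not enough. Our observation is that a very crude lower bound
closes the gap, \emph{because $\alpha/(\alpha+d)<1$}. Let $\delta\to0$ be
the largest contribution that one observation can make to $\hp$. The
variance of $\hp$ is $O(\delta)$, so the directions in which $\hp$ is
inaccurate have area $O_{\PP}(\delta)$. If each direction has just one
observation nearby, then $\hp\ge\delta/2$ everywhere. The inaccurate
directions thus cost about $\delta\cdot\delta^{-\alpha/(\alpha+d)}$ at
most, and this tends to zero.

Extreme regions have since been studied in several other settings; see
Einmahl, de Haan and Krajina (2013) for bivariate positive risks, He and
Einmahl (2017) for regions based on halfspace depth, and Pere, Ilmonen
and Viitasaari (2025) for elliptical distributions. Cl\'emen\c{c}on et
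al.\ (2023) give finite sample bounds for the empirical spectral measure
and apply them to minimum volume sets of directions. These papers concern
different estimators, and the original proof is the only one of the
present theorem that we know of.

Section~\ref{sec2} recalls the estimator and states the theorem. The
proof is in Section~\ref{sec3}. Since the estimator is unchanged, we refer
to Cai, Einmahl and de Haan (2011) for simulations and an application.

\section{Main result}\label{sec2}

Let $X_1,\ldots,X_n$ be independent copies of $X$, with radii
$R_i=\|X_i\|$, directions $W_i=X_i/R_i$ and ordered radii
$R_{1:n}\le\cdots\le R_{n:n}$. The target is
\[
Q_n=\{z\in\mathbb{R}^d: f(z)\le\beta\},
\]
where the level $\beta=\beta_n$ satisfies $P(Q_n)=p=p_n>0$. Its limiting
shape will be
\[
S=\{z\ne0:q(z)\le1\}
=\bigl\{rw: r\ge(\alpha\psi(w))^{1/(\alpha+d)},\ w\in\Theta\bigr\}.
\]
This set is bounded away from the origin and, by (\ref{polar}),
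\[
\nu(S)=\alpha^{-\alpha/(\alpha+d)}\int_\Theta\psi^{d/(\alpha+d)}\,d\lambda
\in(0,\infty).
\]

The estimator of Cai, Einmahl and de Haan (2011) uses the $k$
observations with the largest radii, where
\begin{itemize}
\item[(b)] $k=k_n\in\{1,\ldots,n-1\}$, $k\to\infty$ and $k/n\to0$.
\end{itemize}
Their indices form the set $I=\{i:R_i>R_{n-k:n}\}$, which has $k$
elements almost surely. Take a continuous, nonincreasing kernel
$K:[0,1]\to[0,1]$ with $K(0)=1$ and $K(1)=0$, extended by zero to
$(1,\infty)$, and a bandwidth $h=h_n\in(0,1)$. Following Hall, Watson and
Cabrera (1987), $\psi$ is estimated by
\[
\hp(w)=\frac{c(h,K)}{k}\sum_{i\in I}K\Bigl(\frac{1-w^TW_i}{h}\Bigr),
\qquad
\frac1{c(h,K)}=\int_{C_w(h)}K\Bigl(\frac{1-w^Tv}{h}\Bigr)\,d\lambda(v).
\]
Here
\[
C_w(t)=\{v\in\Theta:1-w^Tv\le t\}=\{v\in\Theta:\|v-w\|\le\sqrt{2t}\}
\]
is a cap around $w$, and $c(h,K)$ does not depend on $w$. Given an
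estimator $\ha$ of $\alpha$, substitution yields
\[
\widehat S=\bigl\{rw: r\ge(\ha\hp(w))^{1/(\ha+d)},\ w\in\Theta\bigr\},
\qquad
\widehat{\nu(S)}=\ha^{-\ha/(\ha+d)}\int_\Theta\hp^{\,d/(\ha+d)}\,d\lambda,
\]
and the estimated risk region is
\[
\widehat Q_n=\widehat u\,\widehat S,
\qquad
\widehat u=R_{n-k:n}\biggl(\frac{k\widehat{\nu(S)}}{np}\biggr)^{1/\ha}.
\]
(Its definition on the event $\ha\le0$, whose probability will tend to
zero, is irrelevant.)

The last condition concerns the $(1-1/t)$-quantile $U(t)$ of $\|X\|$:
\begin{itemize}
\item[(c)] $U(t)/t^{1/\alpha}\to c$ as $t\to\infty$, for some
$c\in(0,\infty)$.
\end{itemize}

\begin{theorem}[Cai, Einmahl and de Haan (2011), Theorem 1]\label{thm1}
Suppose that \textup{(a)}, \textup{(b)} and \textup{(c)} hold, that
$\sqrt k(\ha-\alpha)=O_{\PP}(1)$, and that, as $n\to\infty$,
\[
p\to0,\qquad \frac{\log(np)}{\sqrt k}\to0,\qquad h\to0,\qquad
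\frac{k}{c(h,K)\log k}\to\infty.
\]
Then, with $\triangle$ denoting symmetric difference,
\[
\frac{P(\widehat Q_n\triangle Q_n)}{p}\toP0,
\qquad\text{and consequently}\qquad
\frac{P(\widehat Q_n)}{p}\toP1.
\]
\end{theorem}

\begin{remark}
Our proof does not need $k/(c(h,K)\log k)$ to diverge. It is enough that
this ratio is eventually at least a constant that depends only on $f$ and
$K$, namely $1/(b\kappa)$ in the notation of the proof of
Lemma~\ref{lem2}.
\end{remark}

\begin{remark}
Two ideas are retained from the original proof: enclosing the true region
between two multiples of $S$, and the factorization (\ref{three}) of the
scale. Proposition~\ref{prop2} below takes the place of the uniform
consistency of $\hp$. The latter is a separate result of Cai, Einmahl and
de Haan (2011), which we neither use nor reprove.
\end{remark}

\section{Proofs}\label{sec3}

The assumptions of Theorem~\ref{thm1} apply in all of this section, and
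$\sim$ means that the ratio of the two sides tends to one. The pair
$(R_i,W_i)$ has density $r^{d-1}f(rw)$ with respect to $dr\,d\lambda(w)$.
So the density of $R_i$ and the conditional density of $W_i$ given
$R_i=r$ are
\[
g(r)=r^{d-1}\int_\Theta f(rv)\,d\lambda(v)
\qquad\text{and}\qquad
\psi_r(w)=\frac{f(rw)}{\int_\Theta f(rv)\,d\lambda(v)}.
\]
The first lemma collects what we need from the model.

\begin{lemma}\label{lem1}
There are constants $b,B,M\in(0,\infty)$ such that:
\begin{itemize}
\item[\textup{(i)}] $\psi_r\to\psi$ uniformly as $r\to\infty$, and
$b\le\psi_r\le B$ for all $r\ge0$;
\item[\textup{(ii)}] $f(z)/q(z)\to c^\alpha$ as $\|z\|\to\infty$, and
$f(z)\le Mq(z)$ for all $z\ne0$;
\item[\textup{(iii)}] $R_{n-k:n}/(n/k)^{1/\alpha}\toP c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Integrating (\ref{rv}) over $\Theta$ gives $g(r)\sim\alpha V(r)/r$.
Dividing (\ref{rv}) by its integral gives $\psi_r\to\psi$ uniformly. With
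$\psi_\infty=\psi$, the function $(r,w)\mapsto\psi_r(w)$ is thus
continuous and positive on the compact space $[0,\infty]\times\Theta$,
and the bounds follow.

(ii) Taking $t=1/\PP(R_1>r)$ in (c), we get
$\PP(R_1>r)\sim c^\alpha r^{-\alpha}$. The function $g$ is regularly
varying with index $-\alpha-1<-1$. For such functions, Karamata's theorem
[de Haan and Ferreira (2006), Theorem B.1.5] states that
$rg(r)\sim\alpha\int_r^\infty g(t)\,dt$. Hence, uniformly in $w$,
\[
f(rw)=r^{1-d}g(r)\psi_r(w)
\sim c^\alpha\alpha r^{-\alpha-d}\psi(w)=c^\alpha q(rw).
\]
On bounded sets both $f$ and $1/q$ are bounded, so $f/q$ is bounded.

(iii) For $y>0$, the number $N_y$ of radii above $yc(n/k)^{1/\alpha}$ is
binomial with mean $\sim ky^{-\alpha}$. By Chebyshev's inequality,
$N_y/k\toP y^{-\alpha}$. Since $R_{n-k:n}\le yc(n/k)^{1/\alpha}$ if and
only if $N_y\le k$, it remains to take $y=1\pm\varepsilon$.
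\end{proof}

We can now locate the true region. It is convenient to define its scale
from $\beta$, and to derive the relation with $p$ afterwards.

\begin{prop}\label{prop1}
Let $u=(c^\alpha/\beta)^{1/(\alpha+d)}$. As $n\to\infty$,
\[
\nu\bigl((u^{-1}Q_n)\triangle S\bigr)\to0
\qquad\text{and}\qquad
pu^\alpha\to c^\alpha\nu(S).
\]
\end{prop}

\begin{proof}
The density $f$ is positive and vanishes at infinity, so $P(f\le y)>0$
for every $y>0$. Thus $p\to0$ forces $\beta\to0$ and $u\to\infty$. As $f$
is bounded away from zero on bounded sets, the distance from
$Q_n\cup uS$ to the origin tends to infinity. By Lemma~\ref{lem1}(ii),
$f/(c^\alpha q)\to1$ uniformly on this union. By homogeneity,
$tuS=\{c^\alpha q\le t^{-\alpha-d}\beta\}$ for $t>0$. Hence, for
$\varepsilon\in(0,1)$ and large $n$,
\[
(1+\varepsilon)S\subset u^{-1}Q_n\subset(1-\varepsilon)S.
\]
The set $S$ lies between the same two sets, whose $\nu$-measures are
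$(1\pm\varepsilon)^{-\alpha}\nu(S)$. This proves the first claim. The
second follows from
$pu^\alpha\sim c^\alpha u^\alpha\nu(Q_n)=c^\alpha\nu(u^{-1}Q_n)$.
\end{proof}

We turn to $\hp$. Put
\[
\delta=c(h,K)/k,\qquad\text{so that}\qquad \delta\log k\to0.
\]
We condition on $\mathcal R=(R_1,\ldots,R_n)$, as is customary for
concomitants of order statistics [cf.\ Bhattacharya (1974)]. Given
$\mathcal R$, the set $I$ is fixed and the $W_i$ are independent, with
densities $\psi_{R_i}$.

The next lemma is the crude lower bound. It amounts to covering the sphere
by random caps, a classical problem [see Gilbert (1965) and Flatto and
Newman (1977)]. We use the familiar device of computing the expected
uncovered area, which goes back to Robbins (1944).

\begin{lemma}\label{lem2}
With probability tending to one, $\hp(w)\ge\delta/2$ for all
$w\in\Theta$.
\end{lemma}

\begin{proof}
Choose $a\in(0,1/4)$ with $K\ge1/2$ on $[0,4a]$, and let
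$\sigma=\lambda(C_w(ah))$. For $0<t<1$, the area of $C_w(t)$ lies between
two positive constant multiples of $t^{(d-1)/2}$. Since $K\le1$, we
therefore have, for some $\kappa=\kappa(a,d)>0$,
\[
\sigma\ge\kappa\lambda(C_w(h))\ge\frac{\kappa}{c(h,K)}
=\frac{\kappa}{k\delta}.
\]
Let $G$ be the set of $v\in\Theta$ for which $C_v(ah)$ contains no $W_i$
with $i\in I$. By Lemma~\ref{lem1}(i),
$\PP(v\in G\mid\mathcal R)\le(1-b\sigma)^k\le e^{-b\kappa/\delta}$, so
$\EE\lambda(G)\le\lambda(\Theta)e^{-b\kappa/\delta}$.

Suppose that $\hp(w)<\delta/2$ for some $w$. Then $C_w(4ah)$ contains no
$W_i$ with $i\in I$. By the triangle inequality $C_w(ah)\subset G$, and
so $\lambda(G)\ge\sigma$. By Markov's inequality, this has probability at
most
\[
\frac{\EE\lambda(G)}{\sigma}
\le\frac{\lambda(\Theta)}{\kappa}\,\delta\,ke^{-b\kappa/\delta}.
\]
The right side tends to zero, because $\delta\to0$ and
$ke^{-b\kappa/\delta}\le1$ as soon as $\delta\log k\le b\kappa$.
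\end{proof}

\begin{prop}\label{prop2}
Let $s\in(-1,1)$ be a constant and let $s_n$ be any random variables with
$s_n\toP s$. Then
\[
\int_\Theta\bigl|\hp^{\,s_n}-\psi^s\bigr|\,d\lambda\toP0.
\]
\end{prop}

\begin{proof}
By the definition of $c(h,K)$, the conditional mean
$m_n(w)=\EE(\hp(w)\mid\mathcal R)$ is a weighted average of values
$\psi_r(v)$ with $r>R_{n-k:n}$ and $v\in C_w(h)$. Now
$R_{n-k:n}\toP\infty$, $h\to0$ and $\psi$ is uniformly continuous. So
Lemma~\ref{lem1}(i) gives $b\le m_n\le B$ and
$\sup_\Theta|m_n-\psi|\toP0$, and therefore
\begin{equation}\label{bias}
\sup_\Theta|m_n^{s_n}-\psi^s|\toP0.
\end{equation}
Given $\mathcal R$, $\hp(w)$ is a sum of independent terms with values in
$[0,\delta]$, so its conditional variance is at most $\delta m_n(w)$.
Thus $Y_n=\hp/m_n$ satisfies $\EE(Y_n(w)-1)^2\le\delta/b$ for every $w$,
whence
\begin{equation}\label{var}
\int_\Theta(Y_n-1)^2\,d\lambda=O_{\PP}(\delta).
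\end{equation}

Fix $\theta\in(|s|,1)$. For $y>0$ and $|t|\le\theta$,
\begin{equation}\label{ineq}
|y^t-1|\le|y-1|+y^{-\theta}(y-1)^2.
\end{equation}
Indeed, $y^t$ lies between $y^\theta$ and $y^{-\theta}$, while
$|y^\theta-1|\le|y-1|$ and
$y^{-\theta}-1=(1-y^\theta)+y^{-\theta}(1-y^\theta)^2$.

With probability tending to one, $|s_n|\le\theta$ and, by
Lemma~\ref{lem2}, $Y_n\ge\delta/(2B)$ on $\Theta$. On this event,
(\ref{ineq}) yields
\[
\int_\Theta|Y_n^{s_n}-1|\,d\lambda
\le\int_\Theta|Y_n-1|\,d\lambda
+\Bigl(\frac{2B}{\delta}\Bigr)^{\theta}\int_\Theta(Y_n-1)^2\,d\lambda.
\]
By (\ref{var}) and the Cauchy--Schwarz inequality, the right side is
$O_{\PP}(\delta^{1/2}+\delta^{1-\theta})=o_{\PP}(1)$. Since
$\hp^{\,s_n}=m_n^{s_n}Y_n^{s_n}$, the result now follows from
(\ref{bias}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Proposition~\ref{prop2} with $s_n=d/(\ha+d)$ shows that
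$\widehat{\nu(S)}\toP\nu(S)$. Also,
\[
\Bigl(\frac1{\ha}-\frac1\alpha\Bigr)\log\frac{k}{np}
=O_{\PP}\Bigl(\frac{\log k+|\log(np)|}{\sqrt k}\Bigr)=o_{\PP}(1).
\]
Together with Lemma~\ref{lem1}(iii), these facts give
\begin{equation}\label{three}
\frac{\widehat u}{c(\nu(S)/p)^{1/\alpha}}
=\frac{R_{n-k:n}}{c(n/k)^{1/\alpha}}\cdot
\frac{\widehat{\nu(S)}^{\,1/\ha}}{\nu(S)^{1/\alpha}}\cdot
\Bigl(\frac{k}{np}\Bigr)^{1/\ha-1/\alpha}\toP1.
\end{equation}
By Proposition~\ref{prop1}, this means that $\tau=\widehat u/u\toP1$.
Integrating (\ref{polar}) along rays, we obtain
\[
\nu\bigl((\tau\widehat S)\triangle S\bigr)
=\int_\Theta\Bigl|\tau^{-\alpha}(\ha\hp)^{-\alpha/(\ha+d)}
-(\alpha\psi)^{-\alpha/(\alpha+d)}\Bigr|\,\psi\,d\lambda\toP0,
\]
by Proposition~\ref{prop2} with $s_n=-\alpha/(\ha+d)$ and the boundedness
of $\psi$. Finally, $f\le Mq$, the homogeneity of $\nu$ and
Proposition~\ref{prop1} yield
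\[
\frac{P(\widehat Q_n\triangle Q_n)}{p}
\le\frac{M}{pu^\alpha}\Bigl[\nu\bigl((\tau\widehat S)\triangle S\bigr)
+\nu\bigl(S\triangle(u^{-1}Q_n)\bigr)\Bigr]\toP0.
\]
The second assertion follows from
$|P(\widehat Q_n)-p|\le P(\widehat Q_n\triangle Q_n)$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\textsc{Alexander, K. S.} (1984). Probability inequalities for empirical
processes and a law of the iterated logarithm. \textit{Ann. Probab.}
\textbf{12} 1041--1067.

\textsc{Bhattacharya, P. K.} (1974). Convergence of sample paths of
normalized sums of induced order statistics. \textit{Ann. Statist.}
\textbf{2} 1034--1039.

\textsc{Cai, J.-J., Einmahl, J. H. J.} and \textsc{de Haan, L.} (2011).
Estimation of extreme risk regions under multivariate regular variation.
\textit{Ann. Statist.} \textbf{39} 1803--1826. arXiv:1211.5239.

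\textsc{Cl\'emen\c{c}on, S., Jalalzai, H., Lhaut, S., Sabourin, A.} and
\textsc{Segers, J.} (2023). Concentration bounds for the empirical angular
measure with statistical learning applications. \textit{Bernoulli}
\textbf{29} 2797--2827. arXiv:2104.03966.

\textsc{de Haan, L.} and \textsc{Ferreira, A.} (2006). \textit{Extreme
Value Theory: An Introduction}. Springer, New York.

\textsc{de Haan, L.} and \textsc{Resnick, S.} (1987). On regular variation
of probability densities. \textit{Stochastic Process. Appl.} \textbf{25}
83--93.

\textsc{Einmahl, J. H. J., de Haan, L.} and \textsc{Krajina, A.} (2013).
Estimating extreme bivariate quantile regions. \textit{Extremes}
\textbf{16} 121--145.

\textsc{Flatto, L.} and \textsc{Newman, D. J.} (1977). Random coverings.
\textit{Acta Math.} \textbf{138} 241--264.

\textsc{Gilbert, E. N.} (1965). The probability of covering a sphere with
$N$ circular caps. \textit{Biometrika} \textbf{52} 323--330.

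\textsc{Hall, P., Watson, G. S.} and \textsc{Cabrera, J.} (1987). Kernel
density estimation with spherical data. \textit{Biometrika} \textbf{74}
751--762.

\textsc{He, Y.} and \textsc{Einmahl, J. H. J.} (2017). Estimation of
extreme depth-based quantile regions. \textit{J. R. Stat. Soc. Ser. B}
\textbf{79} 449--461.

\textsc{Pere, J., Ilmonen, P.} and \textsc{Viitasaari, L.} (2025). Moment
estimator-based extreme quantile estimation with erroneous observations:
Application to elliptical extreme quantile region estimation.
arXiv:2502.08510.

\textsc{Robbins, H. E.} (1944). On the measure of a random set.
\textit{Ann. Math. Statist.} \textbf{15} 70--74.

\endgroup
\end{document}
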